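\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{bthm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{claim}[lemma]{Claim}
\theoremstyle{definition}
\newtheorem{notation}[lemma]{Notation}
\newtheorem{setup}[lemma]{Setup}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\renewcommand{\P}{\mathbb P}
\renewcommand{\O}{\mathcal O}
\newcommand{\B}{\mathcal B}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\N}{\mathcal N}
\newcommand{\T}{\mathcal T}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\Pic}{Pic}
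\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Non-big Ulrich bundles in Picard number one]{A short proof of the classification of non-big Ulrich bundles in Picard number one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lopez and Takahashi showed that linear spaces and quadrics are the only smooth varieties of Picard number one with a non-big Ulrich bundle. We give a short proof of their theorem.
\end{abstract}

\maketitle

\section{Introduction}

A vector bundle $\E$ on a smooth $n$-dimensional variety $X \subseteq \P^N$ is Ulrich if the twists $\E(-1),\ldots,\E(-n)$ have no cohomology. Such a bundle is globally generated, and the papers \cite{lo,lm,ls,lms1,lms2} show that it is usually big, in the sense that $\O_{\P(\E)}(1)$ is big. If it is not, then $X$ is covered by lines \cite{lo,ls}.

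The non-big Ulrich bundles were listed for $n \le 4$ in \cite{lm,lms1} and on quadrics in \cite{lms2}. This led to the conjecture that linear spaces and quadrics give all the examples with Picard number one. Lopez and Takahashi recently proved it.

\begin{bthm}[{\cite[Thm.~1]{lt}}]
\label{main}
Let $X \subseteq \P^N$ be a smooth irreducible variety of dimension $n \ge 1$ with $\rho(X)=1$. A vector bundle $\E$ on $X$ is Ulrich and non-big exactly in the following cases:
\begin{itemize}
\item[(i)] $(X,\O_X(1),\E) \cong (\P^n,\O_{\P^n}(1),\O_{\P^n}^{\oplus r})$.
\item[(ii)] $(X,\O_X(1)) \cong (Q_n,\O_{Q_n}(1))$ and $\E$ appears in the table below, where $\mathcal S,\mathcal S',\mathcal S''$ are the spinor bundles, twisted so as to be Ulrich.
$$\begin{array}{|c|c|}
\hline
n & \E \\ \hline
3,\ 5 & \mathcal S \\ \hline
4 & \mathcal S',\ \mathcal S'',\ \mathcal S' \oplus \mathcal S'' \\ \hline
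6 & \mathcal S',\ \mathcal S'',\ (\mathcal S')^{\oplus 2},\ (\mathcal S'')^{\oplus 2} \\ \hline
10 & \mathcal S',\ \mathcal S'' \\ \hline
\end{array}$$
\end{itemize}
\end{bthm}

The table is \cite[Thm.~1]{lms2}, which we quote, as \cite{lt} does. The problem is to exclude all other varieties.

In \cite{lt} this is done by studying the fibers of the map $\varphi:\P(\E) \to \P H^0(\E)$. When $\E$ has rank at least $4$, the authors show that $b_4(X)=1$ and derive two numerical equations. We keep this part of their strategy. The reduction to one-dimensional general fibers, Lemmas \ref{plane} and \ref{ulrich}(ii), Lemma \ref{general} (apart from the rank two case of (iii)), the invariants $\sigma$ and $z$, Lemma \ref{special}(iii) and the equations \eqref{two} all come from \cite{lt}. We prove all of them here.

The remaining cases are treated in \cite{lt} by several separate arguments. These use the classification in dimension at most $4$, two classifications of rank two Fano bundles \cite{mos,wa}, Segre class estimates based on Harder--Narasimhan filtrations and Bogomolov's inequality, Schubert calculus on $\mathbb G(1,4)$, and the bounds of \cite{lr,lrt,es2} on the rank of Ulrich bundles.

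We need none of these. The main reason is that \emph{a counterexample has $b_4(X)=1$ whatever the rank}, as follows from two observations.
\begin{itemize}
\item If $\varphi$ has a fiber of dimension at least $3$, then Griffiths' vanishing theorem, applied on that fiber to the normal bundle of $X$, forces the index of $X$ to be at least $\frac{n+5}{2}$ (Lemma \ref{special}(iv)).
\item A variety of Picard number one that is covered by lines and has index at least $\frac{n+5}{2}$ has $b_4=1$ (Lemma \ref{b4}). The corresponding statement \cite[Lemma 4.2]{lt}, based on \cite{ir}, also needs the index to exceed $\frac{2n}{3}$.
\end{itemize}
The two equations then apply in every rank. They leave three cases, and one Euler characteristic on a fiber of $\varphi$ excludes all three.

\section{Notation}

The ground field is $\C$ and singular cohomology has rational coefficients.

\begin{notation}
\hfill
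\begin{itemize}
\item $X \subseteq \P^N$ is a smooth irreducible nondegenerate variety of dimension $n \ge 1$, codimension $c$ and degree $d$. Its hyperplane class is $H$ and its Picard number is $\rho(X)$.
\item $\N=N_{X/\P^N}(-1)$. This bundle has rank $c$ and is globally generated.
\item When $K_X$ is a multiple of $H$, we write $-K_X=(n+1-q)H$, so that $\det \N=\O_X(q)$ and $q \ge 0$.
\item $F_1(X)$ is the scheme of lines in $X$, and $F_1(X,x)$ is the scheme of those through $x$.
\item For a globally generated bundle $\E$ of rank $r$ on $X$, we set $Y=\P(\E)=\Proj(\Sym \E)$. We write $\pi:Y \to X$ for the projection, $\xi$ for the tautological class, $h=\pi^*H$, and $\varphi:Y \to \P H^0(\E)$ for the map given by $|\xi|$.
\end{itemize}
\end{notation}

Characteristic classes on $\P^s$ are regarded as numbers. For a bundle $\B$ on $\P^2$, Riemann--Roch reads
\begin{equation}
\label{rr}
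\chi(\B(-1))=\ch_2(\B)+\tfrac12 c_1(\B).
\end{equation}
For a globally generated bundle $\B$ on $\P^s$, Griffiths' vanishing theorem \cite[\S 7.3]{la2} gives
\begin{equation}
\label{gr}
H^i\big((\Sym^j \B)(c_1(\B)-s)\big)=0 \quad \hbox{for } i>0,\ j \ge 0.
\end{equation}

\section{Two results on varieties containing linear spaces}

The first result uses Barth's theorem for singular sets, for which see \cite{o}, \cite[\S 9]{fl} and \cite{ly}. For the reader's convenience, we recall Deligne's join argument in the case that we need.

\begin{lemma}
\label{barth}
Let $W \subseteq \P^M$ be a non-empty closed subset, locally defined by $q$ equations. If $M \ge 2q+2$, then $b_0(W)=1$, $b_1(W)=0$ and $b_2(W)=1$.
\end{lemma}
\begin{proof}
Let $J=\{[v:w] : v \ne 0,\ w \ne 0,\ [v] \in W,\ [w] \in W\}$, with inclusion $j:J \to \P^{2M+1}$, and set $K=Rj_*\Q_J$. Since $J$ is locally defined by $2q$ equations, $K[2M+1-2q]$ lies in non-negative perverse degrees \cite[Cor.~4.1.10]{bbd}. The complement of $\Delta=\{v=w\}$ is a union of $M+1$ affine open sets. Hence Artin's vanishing theorem \cite[\S 4.1]{bbd} and Mayer--Vietoris give $H^i_c(\P^{2M+1} \setminus \Delta,K)=0$ for $i \le M-2q$. Now $J$ is closed in a neighborhood of $\Delta$ and $J \cap \Delta \cong W$, so $H^i(J) \to H^i(W)$ is injective for $i \le 2$.

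On the other hand, $J$ is a $\C^*$-bundle over $W \times W$. With $b_i=b_i(W)$, the Gysin sequence gives in turn $b_0^2 \le b_0$, $2b_1 \le b_1$ and $2b_2-1 \le b_2$. Finally $b_2 \ge 1$, because $\dim W>0$.
\end{proof}

Recall that if $\rho(X)=1$ and $X$ is covered by lines, then $X$ is Fano, $\Pic(X)=\Z H$ and $b_2(X)=1$. Moreover any two points of $X$ are joined by a chain of $n$ lines: this holds for general points by \cite[Cor.~IV.4.14]{k}, and it is a closed condition.

\begin{lemma}
\label{b4}
Suppose that $\rho(X)=1$, that $X$ is covered by lines and that $n \ge 2q+3$. Then $b_4(X)=1$.
\end{lemma}
\begin{proof}
Let $g:\U \to F_1(X)$ be the universal line and let $f:\U \to X$ be the evaluation map. For \emph{every} $x \in X$, the fiber $f^{-1}(x)=F_1(X,x)$ is a non-empty closed subscheme of the space $\P^{n-1}$ of tangent directions at $x$.

We first count its local equations. Near a line $L$, the scheme $F_1(X)$ is defined by $h^1(N_{L/X})$ equations in a smooth germ of dimension $h^0(N_{L/X})$ \cite[\S I.2]{k}. So $F_1(X,x)$ is defined by $h^1(N_{L/X})+n$ equations in a smooth germ of dimension $h^0(N_{L/X})+1$. The ambient dimension minus the minimal number of equations does not depend on the embedding, and $\chi(N_{L/X})+1-n=n-1-q$. Therefore $F_1(X,x) \subseteq \P^{n-1}$ is locally defined by $q$ equations.

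Lemma \ref{barth} now gives $f_*\Q=\Q$, $R^1f_*\Q=0$ and $R^2f_*\Q \cong \Q$, the last sheaf being trivialized by an ample class. The Leray spectral sequence yields $b_2(\U) \le 2$, hence $b_2(F_1(X)) \le 1$.

For $\alpha \in H^4(X)$ write
$$f^*\alpha=g^*\alpha_4+f^*H \cdot g^*\alpha_2, \qquad \alpha_i \in H^i(F_1(X)).$$
It suffices to show that the linear map $\alpha \mapsto \alpha_2$ is injective, so assume $\alpha_2=0$. Fix $x_0 \in X$ and let $T$ be the projective scheme of chains $(L_1,x_1,\ldots,L_n,x_n)$ with $x_{j-1},x_j \in L_j$. Let $e_j:T \to X$ send a chain to $x_j$. Both $e_{j-1}^*\alpha$ and $e_j^*\alpha$ equal the pull-back of $\alpha_4$ by the map $T \to F_1(X)$ given by $L_j$. Thus $e_n^*\alpha=e_0^*\alpha=0$. Since $e_n$ is surjective and $X$ is smooth, $\alpha=0$.
\end{proof}

\begin{remark}
The bound is sharp, as the Grassmannians $\mathbb G(1,l)$ with $l \ge 3$ have $n=2q+2$ and $b_4=2$. Chains of rational curves are a standard tool for controlling cycles, see \cite[\S IV.3]{k} and, for surfaces, \cite{wa}.
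\end{remark}

The second result is \cite[Lemma 4.3]{lt}, with a direct proof.

\begin{lemma}
\label{plane}
Suppose that $K_X$ is a multiple of $H$ and that $c \ge 2$. Then $c_2(\N_{|P}) \ge q-1$ for every plane $P \subset X$.
\end{lemma}
\begin{proof}
Choosing $c-1$ general sections, we get an exact sequence
$$0 \to \O_P^{\oplus (c-1)} \to \N_{|P} \to \mathcal I_{\Gamma/P}(q) \to 0$$
with $\Gamma$ finite of length $c_2(\N_{|P})$. Assume that this length is at most $q-2$. Then $\Ext^1(\mathcal I_{\Gamma/P}(q),\O_P) \cong H^1(\mathcal I_{\Gamma/P}(q-3))^*=0$, so the sequence splits and $h^0(\N^*_{|P}) \ge c-1$. The sections of $\N^*_{|P}$ are the linear forms that vanish on the embedded tangent spaces of $X$ at all points of $P$. Hence some $\P^{n+1} \subsetneq \P^N$ is tangent to $X$ along $P$. But such a tangency locus has dimension at most $1$ by Zak's theorem \cite[Thm.~3.4.17]{la1}.
\end{proof}

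\section{Some facts about Ulrich bundles}

Let $\E$ be an Ulrich bundle of rank $r$ on $X$. We use the following standard properties, see \cite[\S 2]{es} and \cite[\S\S 2--3]{b}. There is a presentation
\begin{equation}
\label{pres}
\O_{\P^N}(-1)^{\oplus crd} \to \O_{\P^N}^{\oplus rd} \to \E \to 0
\end{equation}
with $rd=h^0(\E)$, and $\chi(\E(t))=rd\binom{t+n}{n}$. The bundle $\E^*(K_X+(n+1)H)$ is Ulrich, and so is the restriction of $\E$ to a smooth hyperplane section.

Part (i) of the next lemma is in \cite[Thm.~2]{ls}. For hypersurfaces, part (iii) is essentially \cite[Lemma 4.1]{lrt}.

\begin{lemma}
\label{ulrich}
Let $\E$ be an Ulrich bundle of rank $r$ on $X$. Then:
\begin{itemize}
\item[(i)] $\pi$ maps each scheme-theoretic fiber of $\varphi$ isomorphically onto a linear space in $X$.
\item[(ii)] $H^1(\E_{|P}(-1))=0$ for every plane $P \subseteq X$.
\item[(iii)] If $b_{2i}(X)=1$ for $i \le j$, then $\ch(\E)=r\td(\N(1))\td(\O_X(1))^{-c}$ up to codimension $j$.
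\item[(iv)] If $c=1$, then $n \le 2r$.
\end{itemize}
\end{lemma}
\begin{proof}
By \eqref{pres}, the subscheme $Y \subseteq \P^N \times \P^{rd-1}$ is defined by bilinear forms. This gives (i).

For (ii), the kernel of $\O_P(-1)^{\oplus rd} \to \E_{|P}(-1)$ is a quotient of $\O_P(-2)^{\oplus crd}$, so its $H^2$ vanishes.

For (iii), the classes $\ch(\E)\td(X)$ and $r\td(\O_X(1))^{n+1}$ both have integral $rd\binom{t+n}{n}$ against $e^{tH}$. Hence they agree up to codimension $j$. Now use $\td(X)\td(\N(1))=\td(\O_X(1))^{N+1}$.

For (iv), we apply \cite[Thm.~2.2]{la3}: if a map of bundles $\B_1 \to \B_2$ of ranks $r_1,r_2$ on $X$ has constant rank $l>0$ and $\B_1^* \otimes \B_2$ is ample, then $n \le r_1+r_2-2l$. The restriction of \eqref{pres} to $X$ gives such a map with $r_1=r_2=rd$ and $l=rd-r$.
\end{proof}

From now on we identify each fiber of $\varphi$ with its image in $X$.

\section{The fibers of $\varphi$ when $\rho(X)=1$}

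\begin{prop}
\label{reduce}
Suppose that $\rho(X)=1$ and let $\E$ be a non-big Ulrich bundle of rank $r$. Let $k \ge 1$ be the dimension of a general fiber of $\varphi$. Then:
\begin{itemize}
\item[(i)] $X$ is covered by lines and $c_1(\E)=pH$, where $p=\frac{rq}{2}$.
\item[(ii)] $n=p+q+k$ and $-K_Y=r\xi+(k+1)h$.
\item[(iii)] If $q \ge 2$, then $r \ge 2$, and there is a pair $(X',\E')$ satisfying the same hypotheses with the same $q$ and with $k=1$.
\end{itemize}
\end{prop}
\begin{proof}
Part (i) follows from Lemma \ref{ulrich}(i) and (iii). It gives $-K_Y=r\xi+(n+1-q-p)h$, and adjunction on a general fiber $\P^k$ proves (ii).

Let $q \ge 2$. Then $\det \E$ is ample, so $r \ge 2$. If $k \ge 2$, a general hyperplane section $X'$ has the same $q$, and $\rho(X')=1$ by Lefschetz's theorem. Every fiber of $\varphi$ meets $\pi^{-1}(X')$ in dimension at least $k-1>0$, so $\E_{|X'}$ is not big. Part (iii) follows by induction.
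\end{proof}

For the rest of this section we work in the following situation, which will turn out to be impossible.

\begin{setup}
\label{set}
The pair $(X,\E)$ is as in Proposition \ref{reduce}, with $q \ge 2$ and $k=1$. Thus
$$r \ge 2, \qquad p=\tfrac{rq}{2}, \qquad n=p+q+1 \ge 5, \qquad -K_Y=r\xi+2h.$$
\end{setup}

We begin with the one-dimensional fibers. The kernel $\T \subset T_Y$ of $d\varphi$ is reflexive of rank one, hence invertible. All fibers of $\varphi$ are smooth. Therefore, on the open set where they are lines, $d\varphi$ has constant rank and $\T$ is the bundle of vectors tangent to the fibers. It follows that $c_1(\T)=2h-m\xi$ for an integer $m$.

\begin{lemma}
\label{general}
In Setup \ref{set} we have:
\begin{itemize}
\item[(i)] $m \ge 2$.
\item[(ii)] If $\ch_2(T_X)+\ch_2(\E)=\gamma H^2$ with $\gamma \in \Q$, then $m\gamma=p$.
\item[(iii)] Some fiber of $\varphi$ has dimension at least $2$.
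\end{itemize}
\end{lemma}
\begin{proof}
(i) The map $\T \to \pi^*T_{\P^N}$ is non-zero, so $H^0(T_{\P^N}(-2) \otimes \B) \ne 0$ for $\B=\pi_*\O_Y(m\xi)$. If $m \le 1$, then $\B$ is $0$, $\O_X$ or $\E$. In each case $H^0(\B(-1))=H^1(\B(-2))=0$, and the Euler sequence gives a contradiction.

(ii) Let $S$ be the intersection of $\dim Y-2$ general members of $|\xi|$. By Bertini's theorem, $S$ is a smooth irreducible surface. It is a union of fibers of $\varphi$ and $\varphi(S)$ is a curve, so these fibers are lines. Thus $S$ is geometrically ruled over a smooth curve $C$, with $\T_{|S}=T_{S/C}$, $\xi^2S=0$ and $h\xi S>0$. The relation $c_1(T_{S/C})^2=0$ becomes $h^2S=m\,h\xi S$.

The bundle ${T_Y}_{|S}$ has a filtration whose quotients are $T_{S/C}$, the pull-back of $T_C$ and copies of $\O_S(\xi)$. All of these have square zero, so $\ch_2(T_Y)S=0$. The relative Euler sequence gives
$$\ch_2(T_Y)=\pi^*\ch_2(T_X)+\ch_2(\pi^*\E^*(\xi))=\gamma h^2-p\,h\xi+\tfrac r2\xi^2.$$
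Intersecting with $S$ we obtain $m\gamma=p$.

(iii) We use the following symmetry. On a $\P^1$-bundle $\P(\B)$ with relative anticanonical class $\tau$, a divisor $D$ of degree $b \ge 0$ on the fibers satisfies
\begin{equation}
\label{sym}
\chi(D)=-\chi(D-(b+1)\tau).
\end{equation}
Indeed, $\Sym^b\B \cong \Sym^b\B^* \otimes (\det \B)^{b}$, so the direct image of $D$ is the first higher direct image of $D-(b+1)\tau$.

Assume that all fibers of $\varphi$ are lines. The bilinear equations of $Y$ present it as the projectivization of a sheaf on $\varphi(Y)$. This sheaf has constant rank $2$, so $\varphi$ is a $\P^1$-bundle. By \eqref{sym}, the polynomial $\Phi(a,b)=\chi(a\xi+bh)$ satisfies
$$\Phi(a,b)=-\Phi(a+m(b+1),-b-2)$$
identically. In particular $\Phi(a,-1)=0$, and the polynomial
$$\psi(y)=\Phi(1-my,y-1)=-\Phi(1,-y-1)=-rd\binom{n-1-y}{n}$$
has only integer roots.

If $r \ge 3$, then $\Phi(-1,b)=\Phi(-2,b)=0$, because $-\xi$ and $-2\xi$ have no cohomology on the fibers of $\pi$. Hence $\frac2m$ and $\frac3m$ are roots of $\psi$, contradicting (i).

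If $r=2$, we can also apply \eqref{sym} to $\pi$, with $\tau=2\xi-qh$. We get $\Phi(a,b)=-\Phi(-a-2,b+q(a+1))$, so $\Phi$ vanishes on the line $b+q(a+1)=-1$. Hence $\frac{2q}{mq-1}$ is a root of $\psi$. It is not an integer, as $mq-1 \ge 3$ is prime to $q$.
\end{proof}

Now fix a fiber $F \cong \P^s$ with $s \ge 2$ and a plane $P \subseteq F$. Set $\G=(\Omega_{Y/X})_{|F}$. Since $\xi$ is trivial on $F$, the relative Euler sequence restricts to $0 \to \G \to \E_{|F} \to \O_F \to 0$, and this splits because $\E$ is globally generated. Thus
$$\E_{|F} \cong \O_F \oplus \G, \qquad \E^*(q)_{|F} \cong \O_F(q) \oplus \V, \qquad \hbox{where } \V=\G^*(q).$$
As $\E^*(q)$ is Ulrich, $\V$ is globally generated. It has rank $r-1$ and $c_1(\V)=p-q$. We set
$$\sigma=c_2(\N_{|P}) \ge 0, \qquad z=\chi(\V_{|P}(-1)).$$

\begin{lemma}
\label{special}
In Setup \ref{set} we have:
\begin{itemize}
\item[(i)] $z \ge 0$ and $\chi(\E_{|P}(-1))=\binom{q+1}{2}+z$.
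\item[(ii)] $\chi(\E_{|F}(-1))=\chi(\N^*_{|F}(-2))$.
\item[(iii)] If $s=2$, then $\sigma=z=0$.
\item[(iv)] If $s \ge 3$, then $n \ge 2q+3$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Lemma \ref{ulrich}(ii), applied to $\E^*(q)$, shows that $z \ge 0$. Since $rq=2p$, the bundles $\E$ and $\E^*(q)$ have the same $c_1$ and $\ch_2$. The formula then follows from \eqref{rr}.

(ii) The conormal bundle $\F=N^*_{F/Y}$ is globally generated, because $F$ is a scheme-theoretic fiber, and $c_1(\F)=s-1$ by adjunction. We claim that $\F(-1)$ has no cohomology. By \eqref{gr} we have $H^i((\Sym^j\F)(-1))=0$ for $i>0$ and $j \ge 0$. Hence the inverse system $H^0\big((\O_Y/\mathcal I_{F/Y}^j)(-h)\big)$ has surjective transition maps. Its limit is zero by the theorem on formal functions, since $\varphi_*\O_Y(-h)=0$. So all its terms vanish, and $j=2$ gives $H^0(\F(-1))=0$. This proves the claim.

Joining the conormal sequence of $F \subset X \subset \P^N$ to $0 \to N^*_{F/X} \to \F \to \G \to 0$, we get the exact sequence
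\begin{equation}
\label{four}
0 \to \N^*_{|F}(-1) \to \O_F(-1)^{\oplus(N-s)} \to \F \to \G \to 0.
\end{equation}
After twisting by $\O_F(-1)$, its two middle terms have no cohomology. This gives (ii).

(iii) If $F=P$, then (i), (ii), Serre duality and \eqref{rr} give
$$\tbinom{q+1}{2}+z=\chi(\N_{|P}(-1))=\tbinom{q+1}{2}-\sigma.$$
Both $z$ and $\sigma$ are non-negative, so they vanish.

(iv) Twist \eqref{four} by $\O_F(-q)$. As $H^0(\F(-q))=0$, we obtain an injection
$$H^0(\V^*)=H^0(\G(-q)) \hookrightarrow H^2(\N^*_{|F}(-q-1)) \cong H^{s-2}(\N_{|F}(q-s))^*.$$
The last group vanishes by \eqref{gr}, because $s \ge 3$. Hence $\V$ has no trivial summand.

Suppose that $n \le 2q+2$, that is $(r-2)q \le 2$. Then either $r=2$ or $(r,q)=(3,2)$. In the first case $\V \cong \O_F$. In the second case $\V$ has rank $2$ and $c_1=1$. Both $c_2$ and the Segre number $c_1^3-2c_1c_2$ are non-negative, so $c_2=0$. A general section of $\V$ then vanishes nowhere, and $\V \cong \O_F \oplus \O_F(1)$. In both cases we have a contradiction.
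\end{proof}

\section{Proof of Theorem \ref{main}}

\begin{proof}[Proof of Theorem \ref{main}]
The Ulrich bundles on $(\P^n,\O_{\P^n}(1))$ are the trivial ones, and they are not big. For $n \ge 3$, the non-big Ulrich bundles on $(Q_n,\O_{Q_n}(1))$ are those in the table, by \cite[Thm.~1]{lms2}.

Now let $\E$ be a non-big Ulrich bundle on $X$, which we may assume nondegenerate. If $q \le 1$, then $(X,\O_X(1))$ is a linear space or a quadric by the theorem of Kobayashi and Ochiai \cite{ko}. In the latter case $n \ge 3$, since $X$ contains lines and $\rho(X)=1$. By Proposition \ref{reduce}(iii), it remains to show that Setup \ref{set} cannot occur. Assume that it does, and let $m,F,s,P,\sigma,z$ be as in the previous section.

\begin{claim}
\label{eqs}
We have
\begin{equation}
\label{two}
2m(1+\sigma+z)=rq, \qquad 12z=r(\sigma+q^2+2q)-6q(q+1).
\end{equation}
\end{claim}
\begin{proof}
First, $b_4(X)=1$. If $s \ge 3$, this follows from Lemmas \ref{special}(iv) and \ref{b4}. If $s=2$, then $\sigma=0$ by Lemma \ref{special}(iii). Hence $X$ is a hypersurface by Lemma \ref{plane}, and Lefschetz's theorem applies because $n \ge 5$.

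We can therefore identify a class in $H^4(X)$ with its degree on $P$. The virtual bundle $R=\N(1)-\O_X(1)^{\oplus c}$ has $c_1(R)=q$ and $\ch_2(R)=\frac{q^2}{2}+q-\sigma$. From $n=p+q+1$, Lemma \ref{special}(i) and \eqref{rr} we get
$$\ch_2(T_X)=\tfrac{n+1}{2}-\ch_2(R)=1+\sigma+\tfrac p2-\tbinom{q+1}{2}, \qquad \ch_2(\E)=z-\tfrac p2+\tbinom{q+1}{2}.$$
Their sum is $1+\sigma+z$, so Lemma \ref{general}(ii) gives the first equation. By Lemma \ref{ulrich}(iii) we also have
$$\ch_2(\E)=r\td_2(R)=r\big(\tfrac18c_1(R)^2-\tfrac1{12}\ch_2(R)\big)=\tfrac{r}{12}(q^2-q+\sigma).$$
Comparing the two expressions for $\ch_2(\E)$ gives the second equation.
\end{proof}

\begin{claim}
\label{list}
Either $X$ is a cubic hypersurface with $r \in \{6,12\}$, or $X$ is a complete intersection of two quadrics with $r=4$. In each case $n=r+3$ and $\sigma+z>0$.
\end{claim}
\begin{proof}
Suppose that $c=1$. Then $\sigma=0$ and $d=q+1$. Moreover $q \le 3$, because $\frac{rq}{2}<n \le 2r$ by Lemma \ref{ulrich}(iv).

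If $q=3$, then \eqref{two} gives $4z=5r-24$ and $5m(r-4)=6r$. So $20$ divides $r$, and then $m<2$, contradicting Lemma \ref{general}(i).

If $q=2$, then \eqref{two} gives $3z=2r-9$ and $(2m-3)(r-3)=9$. So $r \in \{6,12\}$ and $z>0$.

Suppose now that $c \ge 2$, so that $\sigma \ge q-1$ by Lemma \ref{plane}. Since $z \ge 0$, the first equation gives $r \ge 2m \ge 4$. Eliminating $z$ from \eqref{two} and using $m \ge 2$, we find
$$(r+12)\sigma \le (q-1)\big(12+(6-r)q\big),$$
with equality if $m=2$. Hence $r \le (6-r)q$, so $r \le 5$ and $m=2$.

If $r=5$, then $4(1+\sigma+z)=5q$ and $17\sigma=(q-1)(q+12)$. Thus $4$ divides $q$, and $\sigma<\frac{5q}{4}$ forces $q<12$. But $q=4$ and $q=8$ give $17\sigma=48$ and $17\sigma=140$, which are impossible.

If $r=4$, then $1+\sigma+z=q$. So $\sigma=q-1$ and $16=12+2q$. Therefore $q=2$ and $X$ is a Del Pezzo manifold of dimension $7$. By Fujita's classification \cite[(8.11)]{f}, an embedded Del Pezzo manifold of dimension at least $7$ is a cubic or a complete intersection of two quadrics.
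\end{proof}

In the cases of Claim \ref{list}, $X$ is a complete intersection of odd dimension, so all its even Betti numbers are $1$. Set $u=1-e^{-H}$. Since $\td(\O_X(a))/\td(\O_X(1))=au/(1-(1-u)^a)$, Lemma \ref{ulrich}(iii) gives
$$\ch(\E)=\begin{cases}
r\big(1-u+\frac{u^2}{3}\big)^{-1}=r\big(1+u+\frac23u^2+\frac13u^3+\frac19u^4+\cdots\big) & \hbox{for the cubic,}\\[4pt]
4\big(1-\frac u2\big)^{-2}=4+4u+3u^2+2u^3+\frac54u^4+\cdots & \hbox{for two quadrics.}
\end{cases}$$
On a linear space $\P^j \subset X$, the class $u^i$ is $\ch(\O_{\P^{j-i}})$. Hence $\chi(\E_{|\P^j}(-1))$ is the coefficient of $u^j$ in $\ch(\E)$.

The coefficient of $u^4$ is not an integer, so $s \le 3$. Also $s \ne 2$ by Lemma \ref{special}(iii). Thus $s=3$ and $\chi(\E_{|F}(-1))>0$. On the other hand, by Lemma \ref{special}(ii) this number equals $\chi(\O_{\P^3}(-4))=-1$ for the cubic and $2\chi(\O_{\P^3}(-3))=0$ for two quadrics. This contradiction proves the theorem.
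\end{proof}

\begin{thebibliography}{LMS2}

\bibitem[BBD]{bbd} A.~A.~Beilinson, J.~Bernstein, P.~Deligne.
\textit{Faisceaux pervers}. Ast\'erisque \textbf{100} (1982).

\bibitem[Be]{b} A.~Beauville.
\textit{An introduction to Ulrich bundles}. Eur. J. Math. \textbf{4} (2018), 26--36.

\bibitem[ES1]{es} D.~Eisenbud, F.-O.~Schreyer.
\textit{Resultants and Chow forms via exterior syzygies}. J. Amer. Math. Soc. \textbf{16} (2003), 537--579.

\bibitem[ES2]{es2} D.~Eisenbud, F.-O.~Schreyer.
\textit{Hyperelliptic curves and Ulrich sheaves on the complete intersection of two quadrics}. \'Epijournal G\'eom. Alg\'ebrique, special volume in honour of C.~Voisin, Art.~21.

\bibitem[F]{f} T.~Fujita.
\textit{Classification theories of polarized varieties}. London Math. Soc. Lecture Note Ser. \textbf{155}, Cambridge University Press, 1990.

\bibitem[FL]{fl} W.~Fulton, R.~Lazarsfeld.
\textit{Connectivity and its applications in algebraic geometry}. Lecture Notes in Math. \textbf{862}, Springer, 1981, 26--92.

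\bibitem[IR]{ir} P.~Ionescu, F.~Russo.
\textit{Remarks on defective Fano manifolds}. Ann. Univ. Ferrara Sez. VII Sci. Mat. \textbf{63} (2017), 133--146.

\bibitem[K]{k} J.~Koll\'ar.
\textit{Rational curves on algebraic varieties}. Ergeb. Math. Grenzgeb. (3) \textbf{32}, Springer, 1996.

\bibitem[KO]{ko} S.~Kobayashi, T.~Ochiai.
\textit{Characterizations of complex projective spaces and hyperquadrics}. J. Math. Kyoto Univ. \textbf{13} (1973), 31--47.

\bibitem[La1]{la1} R.~Lazarsfeld.
\textit{Positivity in algebraic geometry I}. Ergeb. Math. Grenzgeb. (3) \textbf{48}, Springer, 2004.

\bibitem[La2]{la2} R.~Lazarsfeld.
\textit{Positivity in algebraic geometry II}. Ergeb. Math. Grenzgeb. (3) \textbf{49}, Springer, 2004.

\bibitem[La3]{la3} R.~Lazarsfeld.
\textit{Some applications of the theory of positive vector bundles}. Lecture Notes in Math. \textbf{1092}, Springer, 1984, 29--61.

\bibitem[Lo]{lo} A.~F.~Lopez.
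\textit{On the positivity of the first Chern class of an Ulrich vector bundle}. Commun. Contemp. Math. \textbf{24} (2022), Paper No.~2150071.

\bibitem[LM]{lm} A.~F.~Lopez, R.~Mu\~noz.
\textit{On the classification of non-big Ulrich vector bundles on surfaces and threefolds}. Internat. J. Math. \textbf{32} (2021), Paper No.~2150111.

\bibitem[LMS1]{lms1} A.~F.~Lopez, R.~Mu\~noz, J.~C.~Sierra.
\textit{On the classification of non-big Ulrich vector bundles on fourfolds}. Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{26} (2025), 707--755.

\bibitem[LMS2]{lms2} A.~F.~Lopez, R.~Mu\~noz, J.~C.~Sierra.
\textit{Non-big Ulrich bundles: the classification on quadrics and the case of small numerical dimension}. Manuscripta Math. \textbf{174} (2024), 517--533.

\bibitem[LR]{lr} A.~F.~Lopez, D.~Raychaudhury.
\textit{Ulrich subvarieties and the non-existence of low rank Ulrich bundles on complete intersections}. Trans. Amer. Math. Soc. \textbf{379} (2026), 5809--5846.

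\bibitem[LRT]{lrt} A.~F.~Lopez, D.~Raychaudhury, Y.~Takahashi.
\textit{A linear lower bound on the Ulrich complexity of hypersurfaces}. Preprint 2026, arXiv:2607.03944.

\bibitem[LS]{ls} A.~F.~Lopez, J.~C.~Sierra.
\textit{A geometrical view of Ulrich vector bundles}. Int. Math. Res. Not. IMRN (2023), no.~11, 9754--9776.

\bibitem[LT]{lt} A.~F.~Lopez, Y.~Takahashi.
\textit{On the classification of non-big Ulrich bundles on varieties with Picard number one}. Preprint 2026, arXiv:2611.38837.

\bibitem[Ly]{ly} G.~Lyubeznik.
\textit{\'Etale cohomological dimension of algebraic varieties}. Ann. of Math. (2) \textbf{137} (1993), 71--128.

\bibitem[MOS]{mos} R.~Mu\~noz, G.~Occhetta, L.~E.~Sol\'a Conde.
\textit{On rank 2 vector bundles on Fano manifolds}. Kyoto J. Math. \textbf{54} (2014), 167--197.

\bibitem[O]{o} A.~Ogus.
\textit{Local cohomological dimension of algebraic varieties}. Ann. of Math. (2) \textbf{98} (1973), 327--365.

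\bibitem[W]{wa} K.~Watanabe.
\textit{$\P^1$-bundles admitting another smooth morphism of relative dimension one}. J. Algebra \textbf{414} (2014), 105--119.

\end{thebibliography}
\end{document}
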